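\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Solvability of a fractional cross-diffusion system]{Existence and nonexistence of weak solutions \\ to a fractional cross-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Global weak solutions to a fractional cross-diffusion system for multi-species populations are constructed in any space dimension, for measure initial data and for interaction matrices that may be singular and may violate detailed balance. The condition imposed on the matrix is necessary and sufficient for solvability with the entropy inequality. When the order of the self-diffusion does not exceed that of the cross-diffusion, a loss of parabolicity at a single state is shown to produce continuous, compactly supported data without any local solution in the energy class. Under detailed balance, the system is then solvable for all data of finite entropy if and only if the matrix has no negative eigenvalue. The proofs use a one-parameter approximation, a linearization of weak solutions at small scales, and Baire's theorem.
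\end{abstract}

\keywords{Cross diffusion, fractional diffusion, entropy method, global existence, nonexistence, measure data.}
\subjclass[2020]{35K55, 35Q92, 35R11, 35R25.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper asks for which matrices $A=(a_{ij})\in\R^{n\times n}$ the population model
\begin{align}
  & \pa_t u_i + \sigma_i(-\Delta)^\alpha u_i = \diver\bigg(\sum_{j=1}^n a_{ij}
  u_i\na(-\Delta)^{(\beta-1)/2} u_j\bigg)\quad\mbox{in }\R^d,\ t>0, \label{eq} \\
  & u_i(0) = u_i^0\quad\mbox{in }\R^d,\ i=1,\ldots,n, \label{ic}
\end{align}
can be solved for large data. The unknowns $u_i\ge0$ are the densities of $n$ species, $\sigma_i\ge 0$, and $0<\alpha,\beta<1$. We abbreviate
$$
  \Lambda=(-\Delta)^{1/2},\quad \na^\beta=\na\Lambda^{\beta-1},\quad \gamma=1+\beta,
$$
so that $\diver\na^\beta=-\Lambda^\gamma$. For weights $\pi_i>0$, the entropy and the dissipation are
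$$
  H[u]=\sum_{i=1}^n\pi_i\int_{\R^d}u_i\log u_i\,dx,\qquad
  D[u]=\|\Lambda^{\gamma/2}Au\|_2^2=\frac{1}{(2\pi)^{d}}\int_{\R^d}|\xi|^\gamma|A\widehat u|^2d\xi.
$$

Daus, Ptashnyk, and Raithel \cite{DPR22} derived \eqref{eq} from a particle system with L\'evy noise. For $\sigma_i>0$ and $2\alpha>1+\beta$, they obtained local solutions in $H^s(\R^d)$, $s>d/2$, which are global for small data. J\"ungel and Zamponi \cite[Theorem 1]{JZ22} proved the existence of global weak solutions for large data and all $\alpha,\beta,\sigma_i$. They assume that $d\ge2$ and $a_{ij}\ge0$, that the data have finite entropy and a moment of positive order, that all eigenvalues of $A$ have a positive real part, and that the detailed-balance condition
\begin{equation}\label{db}
  \pi_ia_{ij}=\pi_ja_{ji},\quad i,j=1,\ldots,n,
\end{equation}
holds for some $\pi_i>0$. Under the same conditions on $A$, De Nitti and Zamponi \cite{DZ24} established existence, weak-strong uniqueness, and equilibration in bounded domains. The singular matrix $a_{ij}=1$ is proposed for further study in \cite{JZ22}. For $\sigma_i=0$ and data of finite Riesz energy and second moment, it is covered by the work of Fagioli and Iorio \cite{FI26} on symmetric Riesz interactions. For $n=1$ and $\sigma_1=0$, \eqref{eq} is the equation of Caffarelli and V\'azquez \cite{CV11}, for which measure data are admissible \cite{SV14}. For the local system ($\beta=1$) with a general positive semidefinite matrix, Hopf and J\"ungel \cite{HJ23} constructed measure-valued solutions. We are not aware of earlier necessary conditions for the weak solvability of \eqref{eq}.

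We work with the following hypotheses:
\begin{enumerate}
\item[(H1)] Parameters: $d\ge1$, $\sigma_i\ge0$, $\alpha,\beta\in(0,1)$, and $Az\neq0$ for all $z\in[0,\infty)^n\setminus\{0\}$.
\item[(H2)] Interaction matrix: There are $\pi_1,\ldots,\pi_n>0$ and $\lambda>0$ such that
\begin{equation}\label{coco}
  \sum_{i=1}^n\pi_iz_i(Az)_i\ge\lambda|Az|^2\quad\mbox{for all }z\in\R^n.
\end{equation}
\item[(H3)] Initial data: The $u_i^0$ are finite nonnegative measures, and the masses $m_\nu=\sum_iu_i^0(\nu+[0,1)^d)$ satisfy $\sum_{\nu\in\mathbb Z^d}m_\nu|\log m_\nu|<\infty$.
\end{enumerate}

If $a_{ij}\ge0$, the last condition in (H1) only says that $A$ has no zero column; under \eqref{db}, such a column belongs to a decoupled species. If \eqref{db} holds, (H2) means that $(\pi_ia_{ij})$ is positive {\em semi}definite. If $A$ is invertible, (H2) is the diagonal stability familiar from Lotka--Volterra systems. It also holds for the rank-one matrices $a_{ij}=k_il_j$ with $k_i,l_j>0$, which describe species with different mobilities. Hypothesis (H3) is satisfied by all measures with a finite logarithmic moment. We say that $u^0$ has {\em finite entropy} if it satisfies (H3) and $u_i^0$, $u_i^0\log u_i^0\in L^1(\R^d)$.

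\begin{definition}\label{def}
A {\em weak solution} to \eqref{eq}--\eqref{ic} on $[0,T]$ is a narrowly continuous curve $u(t)$ of $n$-tuples of finite nonnegative measures such that $u(0)=u^0$, $D[u]\in L^1(\tau,T)$ for all $\tau>0$, $J_i:=u_i\na^\beta(Au)_i\in L^1(\R^d\times(0,T))$, and
$$
  \int_{\R^d}\phi\,\big(u_i(t)-u_i^0\big)
  =-\int_0^t\int_{\R^d}\big(\sigma_iu_i\Lambda^{2\alpha}\phi+J_i\cdot\na\phi\big)dxds
$$
for all $\phi\in C_c^\infty(\R^d)$ and $t\in[0,T]$. It has {\em finite dissipation} if $\int_0^TD[u]dt<\infty$.
\end{definition}

By Lemma \ref{lem.int} below, both factors of $J_i$ belong to $L^2(\R^d)$ for a.e.\ $t$. Finite dissipation is equivalent to $Au\in L^2(0,T;H^{(1+\beta)/2}(\R^d))$. In particular, every nonnegative weak solution in the sense of \cite{JZ22} has finite dissipation.

\begin{theorem}[Global existence]\label{thm.ex}
Let (H1)--(H3) hold. Then \eqref{eq}--\eqref{ic} has a weak solution $u$ defined for all $t\ge0$. It conserves the mass of each species, $u_i(t)$ and $u_i(t)\log u_i(t)$ belong to $L^1(\R^d)$ for $t>0$, and
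\begin{equation}\label{smooth}
  H[u(t)]+\int_t^TD[u]ds\le C(T,u^0)\log(2+1/t),\quad 0<t\le T.
\end{equation}
If $u^0$ has finite entropy, then $u$ has finite dissipation and, for all $t>0$,
\begin{equation}\label{ei}
  H[u(t)]+4\sum_{i=1}^n\pi_i\sigma_i\int_0^t\|\Lambda^\alpha\sqrt{u_i}\|_2^2ds
  +\lambda\int_0^tD[u]ds\le H[u^0].
\end{equation}
\end{theorem}

Moments of order $m<\min\{1,2\alpha\}$ are propagated by Lemma \ref{lem.test}. Thus Theorem \ref{thm.ex} contains the theorem of \cite{JZ22}, up to the value of the constant $\lambda$. Its hypothesis on the matrix cannot be weakened, whatever the values of $\alpha$, $\beta$, and $\sigma=(\sigma_1,\ldots,\sigma_n)$.

\begin{theorem}[Necessity of (H2)]\label{thm.nec}
Let (H1) hold and let $\pi_1,\ldots,\pi_n,\lambda>0$. If every $u^0$ of finite entropy admits a weak solution that satisfies \eqref{ei} on some interval $(0,T)$, then \eqref{coco} holds.
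\end{theorem}

The harder question is whether solutions exist once the entropy inequality is given up. Set
$$
  B(c)=\Sigma+\diag(c)A,\qquad
  \Sigma=\begin{cases}\diag(\sigma)&\mbox{if }2\alpha=1+\beta,\\ 0&\mbox{otherwise}.\end{cases}
$$
If $2\alpha\le1+\beta$ or $\sigma=0$, then $B(c)\Lambda^\gamma$ is the principal part of \eqref{eq} at the state $c$.

\begin{theorem}[Nonexistence]\label{thm.non}
Let (H1) hold.
\begin{enumerate}
\item[(i)] Let $2\alpha\le1+\beta$ or $\sigma=0$. Suppose that, for some $c^*\in(0,\infty)^n$, the matrix $B(c^*)$ has an eigenvalue $\mu\ne0$ with $\operatorname{Re}\mu\le0$. Then there is a nonnegative $u^0\in C_c(\R^d;\R^n)$ such that \eqref{eq}--\eqref{ic} has no weak solution of finite dissipation on $[0,T]$, for any $T>0$.
\item[(ii)] The bound on $\alpha$ is sharp: if $2\alpha>1+\beta$ and all $\sigma_i>0$, every nonnegative $u^0\in L^1\cap L^\infty$ admits a weak solution of finite dissipation on some interval $[0,T]$.
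\end{enumerate}
\end{theorem}

No boundedness or entropy inequality is required of the solutions excluded in (i). Let us call \eqref{eq} {\em solvable} if every datum of finite entropy admits a global weak solution with finite dissipation on bounded time intervals.

\begin{corollary}[Characterization]\label{coro}
Let (H1) hold, and let $2\alpha\le1+\beta$ or $\sigma=0$.
\begin{enumerate}
\item[(a)] Under \eqref{db}, system \eqref{eq} is solvable if and only if $A$ has no negative eigenvalue.
\item[(b)] If $n=2$, $a_{ij}\ge0$, and $a_{11}a_{22}>0$, it is solvable if and only if $a_{12}a_{21}\le a_{11}a_{22}$.
\item[(c)] If $\Sigma=0$ and $\Pi^{1/2}A\Pi^{-1/2}$ is normal for some $\Pi=\diag(\pi_i)$, $\pi_i>0$, it is solvable if and only if every nonzero eigenvalue of $A$ has a positive real part.
\end{enumerate}
\end{corollary}

As an example of (c), consider cyclic competition of three species, where $A$ has the rows $(1,a,b)$, $(b,1,a)$, $(a,b,1)$ with $a,b\ge0$. Detailed balance requires $a=b$. The eigenvalues are $1+a+b$ and $1-(a+b)/2\pm\mathrm i\sqrt3(a-b)/2$, so the system is solvable exactly when $a+b<2$ or $a=b=1$.

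Let us describe the ideas. For singular $A$, only $Au$ gains regularity. Nonnegativity still bounds $u$ by $Au$, and the velocity $\na^\beta Au$ is compact because $\beta<\gamma/2$. Weak convergence of the densities is therefore enough. We use the entropy structure of \cite{JZ22}, but replace the three-level approximation of that paper by the double mollification of Lions and Mas-Gallic \cite{LM01} (see \cite{DHPP23} for systems) and a viscosity tied to the mollification length.

For the nonexistence result, we show that a fast oscillation of amplitude $\delta$ in the data forces {\em every} weak solution to dissipate an amount of order at least $G\delta^2$, where $G$ is determined by the linearized system. Roughly $\delta^{-2}$ such oscillations can be superposed while the data stay in a fixed neighborhood of $c^*$, and $G$ is not integrable along a line through $c^*$. Hence the minimal dissipation is locally unbounded, and Baire's theorem applies. Turning quantitative estimates into counterexamples in this way is classical, see \cite{GG23}, and the superposition step is modeled on the perturbation argument of \cite{DS09}. A related nonexistence phenomenon is known for $C^1$ solutions to scalar forward-backward equations \cite{KK98}.

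Three questions are not settled here. First, for $n\ge3$ and matrices outside Corollary \ref{coro}, there is a gap between (H2) and the necessary condition given by Theorem \ref{thm.non}. Second, if $2\alpha>1+\beta$, $\sigma\neq0$, and (H2) fails, Theorem \ref{thm.nec} rules out solvability with \eqref{ei}, but not without it. Third, Theorem \ref{thm.non} makes no claim about solutions of infinite dissipation.

Section \ref{sec.est} contains estimates that do not depend on (H2). The approximate problem is solved in Section \ref{sec.approx}, and the limit is taken in Section \ref{sec.lim}. Sections \ref{sec.nec} and \ref{sec.non} are devoted to the necessary conditions. Two lemmas on linear problems are deferred to the Appendix.

\subsection*{Notation}

The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, integrals without a domain are over $\R^d$, and $\jap{x}=(1+|x|^2)^{1/2}$. Narrow convergence is convergence against bounded continuous functions. We fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball $B_1$. We also fix an even probability density $W\in C_c^\infty(B_1)$, put $W_\eps=\eps^{-d}W(\cdot/\eps)$, and let $W_0$ be the Dirac mass. For $0<s<1$, the quantity $\|\Lambda^sf\|_2^2$ is a constant multiple of $\iint|f(x)-f(y)|^2|x-y|^{-d-2s}dxdy$ \cite{NPV12}. Hypothesis (H1) is assumed throughout. By compactness of the unit sphere, it gives
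\begin{equation}\label{cone}
  |z|\le C|Az|\quad\mbox{for }z\in[0,\infty)^n.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminary estimates}\label{sec.est}

\begin{lemma}\label{lem.int}
Let $v$, $v^k$ be $n$-tuples of nonnegative measures of mass at most $M$.
\begin{enumerate}
\item[(i)] With $C=C(M)$, we have $\|v\|_2^2\le CD[v]^{d/(d+\gamma)}$ and $\|\na^\beta Av\|_2^2\le CD[v]^{(d+2\beta)/(d+\gamma)}$.
\item[(ii)] If $v^k\to v$ narrowly, then $D[v]\le\liminf_k D[v^k]$. If, in addition, $D[v^k]$ is bounded, then $v^k\rightharpoonup v$ weakly and $\na^\beta Av^k\to\na^\beta Av$ strongly in $L^2(\R^d)$.
\item[(iii)] The same convergences hold in $L^2(\R^d\times(\tau,T))$ if $v^k(t)\to v(t)$ narrowly for all $t$ and $\int_\tau^TD[v^k]dt$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\in\{0,\beta\}$ and note that $2r<\gamma$. Splitting the frequencies at $|\xi|=R$ gives
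$$
  \|\Lambda^rAv\|_2^2\le CR^{d+2r}+R^{2r-\gamma}D[v].
$$
We take $R^{d+\gamma}=D[v]$ and apply \eqref{cone} to the density of $v$ with respect to $\sum_iv_i$. This proves (i). In (ii) and (iii), the Fourier transforms converge pointwise and boundedly. Fatou's lemma gives the semicontinuity, and (i) gives the weak convergence. For the strong convergence, we use dominated convergence on $\{|\xi|\le R\}$ and the factor $R^{2\beta-\gamma}$ on the complement.
\end{proof}

It is convenient to treat exact and approximate solutions together. For $0\le\eps\le1$, put
$$
  \widetilde u=W_\eps*u,\quad b_i=W_\eps*\na^\beta(A\widetilde u)_i,\quad J_i=u_ib_i.
$$
An {\em $\eps$-solution} is defined as in Definition \ref{def}, with this flux, with $D[\widetilde u]$ in place of $D[u]$, and with the identity
\begin{equation}\label{weak}
  \int\phi\,\big(u_i(t)-u_i(0)\big)=\int_0^t\int\big(u_i(\eps\Delta\phi-\sigma_i\Lambda^{2\alpha}\phi)
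  -J_i\cdot\na\phi\big)dxds.
\end{equation}
The $0$-solutions are the weak solutions. Let $\T$ be the set of $\phi\in C^2(\R^d)$ with bounded first and second derivatives such that $|\phi(x+h)-\phi(x)|\le C\jap{h}^m$ for all $x,h$ and some $0\le m<2\alpha$. The representation
$$
  \Lambda^{2\alpha}\phi(x)=C_{d,\alpha}\int\frac{2\phi(x)-\phi(x+h)-\phi(x-h)}{|h|^{d+2\alpha}}dh
$$
shows that $\Lambda^{2\alpha}\phi$ is bounded and continuous for $\phi\in\T$.

\begin{lemma}[Test functions]\label{lem.test}
For an $\eps$-solution, \eqref{weak} holds for every $\phi\in\T$ that is bounded on one side and integrable with respect to $u_i(0)$. In particular, the masses are conserved. Test functions $\phi\in C^1([0,T];C_b^2(\R^d))$ are also admissible, with the additional term $\iint u_i\pa_t\phi$.
\end{lemma}

\begin{proof}
A bounded $\phi$ is approximated by mollifications of $\phi\chi(\cdot/k)$, and a nonnegative $\phi$ by $k\tanh(\phi/k)\nearrow\phi$. In both cases, the functions that multiply $u_i$ and $J_i$ on the right-hand side of \eqref{weak} converge pointwise and boundedly. The left-hand side converges by dominated or monotone convergence. Changing the sign and adding a constant covers the general case. The last claim follows from the product rule.
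\end{proof}

\begin{lemma}[Flux estimate]\label{lem.flux}
Let $\vartheta=(d+\beta)/(d+\gamma)<1$. An $\eps$-solution of mass at most $M$ satisfies $\|J\|_1\le C(M)D[\widetilde u]^\vartheta$ for a.e.\ $t$. If
\begin{equation}\label{logb}
  \int_t^TD[\widetilde u]ds\le K\log(2+1/t)\quad\mbox{for }0<t\le T,
\end{equation}
then $\int_0^\tau\|J\|_1dt\le C(M)K^\vartheta\tau^{1-\vartheta}\log(2+1/\tau)$ for $0<\tau\le T$.
\end{lemma}

\begin{proof}
Since $W_\eps$ is even and nonnegative, $\|J_i\|_1\le\int\widetilde u_i|\na^\beta(A\widetilde u)_i|dx$. The first claim follows from Lemma \ref{lem.int}(i). For the second one, we apply H\"older's inequality on the intervals $(2^{-l}\tau,2^{1-l}\tau)$ and sum over $l\ge1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Approximate problem}\label{sec.approx}

For $0<\eps\le1$ and $b_i$ as above, we consider
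\begin{equation}\label{app}
  \pa_tu_i-\eps\Delta u_i+\sigma_i\Lambda^{2\alpha}u_i=\diver(u_ib_i),\quad u_i(0)=W_\eps*u_i^0.
\end{equation}

\subsection{Well-posedness}

\begin{lemma}\label{lem.wp}
For any finite nonnegative measures $u_i^0$, problem \eqref{app} has a nonnegative solution $u=u^\eps$ that belongs to $C^1([0,\infty);W^{m,1}(\R^d))$ for all $m\in\mathbb N$.
\end{lemma}

\begin{proof}
With $S_i(t)=\exp(t(\eps\Delta-\sigma_i\Lambda^{2\alpha}))$, the problem reads
\begin{equation}\label{mild}
  u_i(t)=S_i(t)u_i(0)+\int_0^t\diver S_i(t-s)(u_ib_i)(s)ds.
\end{equation}
On $W^{m,1}$, the operator $S_i(t)$ is a contraction and $\na S_i(t)$ has norm at most $C(\eps t)^{-1/2}$. Moreover, $b_i$ is linear in $u$, and $\|b_i\|_{W^{m,\infty}}\le C(\eps,m)\|u\|_1$. The contraction principle gives a unique local solution in each $W^{m,1}$, and
$$
  \|u(t)\|_{W^{m,1}}\le\|u(0)\|_{W^{m,1}}+C\int_0^t(t-s)^{-1/2}\|u\|_1\|u\|_{W^{m,1}}ds.
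$$
By the singular Gronwall lemma, the solution persists in all these spaces as long as $\|u\|_1$ is bounded. The time regularity follows from the equation. Testing with $u_i^-=\min\{u_i,0\}$ yields $\frac{d}{dt}\|u_i^-\|_2^2\le\|\diver b_i\|_\infty\|u_i^-\|_2^2$. Hence $u_i\ge0$, the norm $\|u_i\|_1$ is conserved, and the solution is global.
\end{proof}

\subsection{Uniform bounds}

We now assume (H2), (H3), and $u^0\neq0$. In place of a moment, we use a weight adapted to the data:
$$
  V=-\log\bigg(\eta*\sum_{i=1}^nu_i^0\bigg),\quad\mbox{where }\eta(x)=\jap{x}^{-d-1}.
$$
Since $|\na\eta|+|\na^2\eta|\le C\eta$ and $\eta(x+h)\le C\jap{h}^{d+1}\eta(x)$, we have $V\in\T$. Furthermore, $V$ is bounded from below, $e^{-V}\in L^1$, and $V\le C-\log m_\nu$ on $\nu+[0,1)^d$. By (H3), $V$ is integrable with respect to $u_i^0$. As $V$ is Lipschitz continuous, $\int Vu_i^\eps(0)\to\int Vu_i^0$ for $\eps\to0$. Lemma \ref{lem.test} shows that $\int Vu_i^\eps(t)$ is locally bounded in $t$ for fixed $\eps$. The elementary inequality
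\begin{equation}\label{young}
  z\log z+zV-z+e^{-V}\ge0,\quad z\ge0,
\end{equation}
then implies that $u_i^\eps(t)\log u_i^\eps(t)\in L^1$.

\begin{lemma}[Approximate entropy inequality]\label{lem.ei}
For $u=u^\eps$ and $0\le s<t$,
$$
  H[u(t)]+\int_s^t\bigg(4\sum_{i=1}^n\pi_i\big(\eps\|\na\sqrt{u_i}\|_2^2
  +\sigma_i\|\Lambda^\alpha\sqrt{u_i}\|_2^2\big)+\lambda D[\widetilde u]\bigg)d\tau\le H[u(s)].
$$
\end{lemma}

\begin{proof}
As in \cite{JZ22}, we test with $\log(1+u_i/\delta)$, $\delta>0$, and use $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ in the fractional term. Put $h_\delta(z)=\int_0^z(1+\log(r+\delta))dr$ and $q_\delta=\sqrt{u_i+\delta}-\sqrt\delta$. By mass conservation,
$$
  \frac{d}{dt}\int h_\delta(u_i)dx+4\eps\|\na q_\delta\|_2^2+4\sigma_i\|\Lambda^\alpha q_\delta\|_2^2
  \le-\int\frac{u_i}{u_i+\delta}\na u_i\cdot b_idx.
$$
We integrate in time and let $\delta\to0$. On the left, we use $h_\delta(z)\searrow z\log z$ and lower semicontinuity. On the right, we use dominated convergence and the fact that $\na u_i=0$ where $u_i=0$. Finally, (H2) with $z=\Lambda^{\gamma/2}\widetilde u(x)$ gives
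\[
  \sum_{i=1}^n\pi_i\int\na u_i\cdot b_idx
  =\sum_{i=1}^n\pi_i\int\Lambda^{\gamma/2}\widetilde u_i\,(A\Lambda^{\gamma/2}\widetilde u)_idx
  \ge\lambda D[\widetilde u].\qedhere
\]
\end{proof}

The dissipation controls only $\widetilde u$. The next proof uses the viscosity to control the remaining part of $u$.

\begin{lemma}[Smoothing]\label{lem.unif}
There is $C=C(T,u^0)$, independent of $\eps$, such that for $0<t\le T$,
$$
  H[u^\eps(t)]\le C\log(2+1/t),\quad\int_t^TD[\widetilde u^\eps]ds\le C\log(2+1/t),\quad
  \int|V|u_i^\eps(t)dx\le C.
$$
\end{lemma}

\begin{proof}
Let $P=D[\widetilde u]+\eps\sum_i\|\na\sqrt{u_i}\|_2^2$ and $f=\sqrt{u_i}-W_\eps*\sqrt{u_i}$. Then $\|f\|_2\le\eps\|\na\sqrt{u_i}\|_2$ and $\|\na f\|_2\le2\|\na\sqrt{u_i}\|_2$. For $p=1+1/d$ and $a=d/(2d+2)<1/2$, the Gagliardo--Nirenberg inequality yields
$$
  \|f^2\|_p\le C\|f\|_2^{2-2a}\|\na f\|_2^{2a}\le C\eps\|\na\sqrt{u_i}\|_2^2\le CP.
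$$
By Jensen's inequality, $u_i\le2\widetilde u_i+2f^2$. Since $1<p\le2$, Lemma \ref{lem.int}(i) gives $\|u_i\|_p\le C(1+P)$. If $M_i>0$ is the mass of $u_i$, Jensen's inequality also gives $\int u_i\log u_i\le dM_i\log(\|u_i\|_p^p/M_i)$. Therefore,
$$
  H[u]\le C_*\log(2+P)
$$
for some $C_*>0$. By Lemma \ref{lem.ei}, $H(t)=H[u(t)]$ is nonincreasing and $H'\le-P/C$ a.e. If $H(t)\ge C_*\log4$, then $P\ge\frac12e^{H/C_*}$ on $(0,t)$. In this case, the nondecreasing function $e^{-H/C_*}$ has derivative at least $1/C$ a.e.\ on $(0,t)$, so $e^{-H(t)/C_*}\ge t/C$. This proves the first estimate.

Let $\mathfrak m=1+\sup_{t\le T}\sum_i\int|V|u_i(t)dx<\infty$. By \eqref{young}, $H(T)\ge-C\mathfrak m$, and Lemma \ref{lem.ei} implies \eqref{logb} with $K=C\mathfrak m$. We use $\phi=V$ in \eqref{weak}, the bound $|V|\le V+C$, and Lemma \ref{lem.flux} to find that $\mathfrak m\le C+C\mathfrak m^\vartheta$. As $\vartheta<1$, we obtain $\mathfrak m\le C$ and hence the other two estimates.
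\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Passage to the limit}\label{sec.lim}

\subsection{Compactness}

The following lemma uses neither (H2) nor (H3), and it allows $\eps_k=0$.

\begin{lemma}\label{lem.comp}
Let $0\le\eps_k\to0$, and let $u^k$ be $\eps_k$-solutions on $[0,T]$ that satisfy \eqref{logb} with a common $K$. Suppose that $u^k(0)\to u^0$ narrowly. Then, along a subsequence, $u^k(t)\to u(t)$ narrowly for every $t$, where $u$ is a weak solution with datum $u^0$. Moreover, $D[u(t)]\le\liminf_kD[\widetilde u^k(t)]$, and for each $\phi\in\T$ the right-hand side of \eqref{weak} converges to the corresponding expression for $u$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.flux}, the functions $\|J^k(t)\|_1$ are uniformly integrable on $(0,T)$. The test function $1-\chi(\cdot/R)$ gives
$$
  \int_{\{|x|>2R\}}u_i^k(t)\le\int_{\{|x|>R\}}u_i^k(0)+C(R^{-1}+R^{-2\alpha}),\quad R\ge1,
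$$
so the measures $u_i^k(t)$ are uniformly tight. For $\phi\in C_c^\infty$, the functions $t\mapsto\int\phi u_i^k(t)$ are equicontinuous. The Arzel\`a--Ascoli theorem provides a subsequence and a narrowly continuous limit $u$. We also have $\widetilde u^k(t)\to u(t)$ narrowly, so Lemma \ref{lem.int} applies to $\widetilde u^k$. In particular, $u$ satisfies \eqref{logb}, and the proof of Lemma \ref{lem.flux} shows that its flux is integrable.

Let $\phi\in\T$. Since $u_i^k\ge0$,
$$
  |W_{\eps_k}*(u_i^k\na\phi)-\widetilde u_i^k\na\phi|\le\eps_k\|\na^2\phi\|_\infty\widetilde u_i^k.
$$
Thus, by Lemma \ref{lem.int}(iii), for $0<\tau<t$,
$$
  \int_\tau^t\int J_i^k\cdot\na\phi
  =\int_\tau^t\int W_{\eps_k}*(u_i^k\na\phi)\cdot\na^\beta(A\widetilde u^k)_i
  \to\int_\tau^t\int u_i\na\phi\cdot\na^\beta(Au)_i.
$$
The contribution of $(0,\tau)$ tends to zero with $\tau$, uniformly in $k$. The linear terms in \eqref{weak} pass to the limit by narrow convergence.
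\end{proof}

\subsection{Proof of Theorem \ref{thm.ex}}

Lemmas \ref{lem.unif} and \ref{lem.comp} and a diagonal argument give a sequence $\eps\to0$ along which $u^\eps$ converges to a global weak solution $u$. It conserves the masses by Lemma \ref{lem.test}. Fix $t>0$. Identity \eqref{weak} holds with $\phi=V$ for both $u^\eps$ and $u$, and the initial terms and right-hand sides converge. Consequently,
\begin{equation}\label{mom}
  \int Vu_i^\eps(t)\to\int Vu_i(t).
\end{equation}
Lemma \ref{lem.unif} and \eqref{young} show that $u_i^\eps(t)\log u_i^\eps(t)$ is bounded in $L^1$. By tightness and the Dunford--Pettis theorem, $u_i^\eps(t)\rightharpoonup u_i(t)$ weakly in $L^1$.

The integral of the left-hand side of \eqref{young} is a convex functional of $z\ge0$. So is $\|\Lambda^\alpha\sqrt z\|_2^2$, because $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is convex. Both are lower semicontinuous in $L^1$ by Fatou's lemma, and hence weakly lower semicontinuous. In view of \eqref{mom}, we infer that $u_i(t)\log u_i(t)\in L^1$ and $H[u(t)]\le\liminf H[u^\eps(t)]$. Estimate \eqref{smooth} follows.

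If $u^0$ has finite entropy, then $H[W_\eps*u^0]\le H[u^0]$ by Jensen's inequality. Lemma \ref{lem.ei} with $s=0$ and Fatou's lemma in time give \eqref{ei}. Since $H[u(t)]$ is finite, so is the dissipation. \qed

\subsection{Proof of Theorem \ref{thm.non}(ii)}

Let $u=u^\eps$ be given by Lemma \ref{lem.wp}. Since $\sigma_i>0$, scaling of the kernel of $\exp(-t\Lambda^{2\alpha})$ shows that $\na^\beta S_i(t)$, $\na S_i(t)$, and $\na\na^\beta S_i(t)$ are bounded on $L^\infty$ by $Ct^{-\beta/2\alpha}$, $Ct^{-1/2\alpha}$, and $Ct^{-\gamma/2\alpha}$, respectively, uniformly in $\eps$. By \eqref{mild} and $\gamma<2\alpha$, the continuous function
$$
  Z(t)=\sup_{s\le t}\big(\|u(s)\|_\infty+s^{\beta/2\alpha}\|\na^\beta u(s)\|_\infty\big)
$$
satisfies $Z(t)\le C\|u^0\|_\infty+Ct^{1-\gamma/2\alpha}Z(t)^2$. Hence $Z(T)\le C$ for some $T>0$, with $T$ and $C$ independent of $\eps$. On $(0,T)$, the test function $u_i$ gives
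$$
  \frac12\frac{d}{dt}\|u_i\|_2^2+\sigma_i\|\Lambda^\alpha u_i\|_2^2
  \le-\frac12\int\Lambda^{\gamma/2}(u_i^2)\,\Lambda^{\gamma/2}W_\eps*(A\widetilde u)_idx
  \le C\|u\|_\infty\|\Lambda^{\gamma/2}u\|_2^2.
$$
We sum over $i$. Since $\gamma/2<\alpha$, interpolation and Gronwall's lemma bound $u^\eps$ in $L^2(0,T;H^\alpha)$. Thus $\int_0^TD[\widetilde u^\eps]dt\le C$, and Lemma \ref{lem.comp} provides the solution. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Necessity of the matrix condition}\label{sec.nec}

We prove Theorem \ref{thm.nec}. By homogeneity, it suffices to verify \eqref{coco} for $|z|\le1/2$. For $R,k>0$, let
$$
  u^0=Rg,\quad g_i(x)=\eta(x)(1+z_i\cos kx_1),\quad\eta(x)=\jap{x}^{-d-1}.
$$
This datum has finite entropy; let $u$ be a corresponding solution satisfying \eqref{ei}. The functions $\phi_i=\log u_i^0$ are admissible in Lemma \ref{lem.test}, and their derivatives do not depend on $R$. From $u_i\log u_i\ge u_i\phi_i+u_i-u_i^0$, mass conservation, and \eqref{ei}, we obtain
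$$
  \lambda\int_0^tD[u]ds\le\sum_{i=1}^n\pi_i\int\phi_i\big(u_i^0-u_i(t)\big)dx.
$$
By \eqref{weak}, this means that $\int_0^t\Phi[u]ds\le0$, where
$$
  \Phi[v]=\lambda D[v]-\sum_{i=1}^n\pi_i\int v_i\big(\na^\beta(Av)_i\cdot\na\phi_i+\sigma_i\Lambda^{2\alpha}\phi_i\big)dx.
$$
Hence there are times $t_l\to0$ with $D[u(t_l)]<\infty$ and $\Phi[u(t_l)]\le0$. Lemma \ref{lem.int}(i) gives $\Phi\ge\lambda D-CD^\vartheta-C$, so $D[u(t_l)]$ is bounded. Lemma \ref{lem.int}(ii) now yields $\Phi[u^0]\le0$. We divide by $R^2$ and let $R\to\infty$, which removes the terms containing $\sigma_i$:
$$
  \lambda\|A\Lambda^{\gamma/2}g\|_2^2\le\sum_{i=1}^n\pi_i\int\Lambda^{\gamma/2}g_i\,(A\Lambda^{\gamma/2}g)_idx.
$$
The quantity $\|\Lambda^{\gamma/2}(\eta\cos kx_1)\|_2^2$ tends to infinity with $k$. Dividing by it and letting $k\to\infty$ proves \eqref{coco}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

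\section{Nonexistence of solutions}\label{sec.non}

We work under the assumptions of Theorem \ref{thm.non}(i). Choose a row vector $\ell\in\mathbb C^n$ and an index $j$ such that $\ell B(c^*)=\mu\ell$ and $\ell_j=1$. Let $e_j$ be the $j$th unit vector of $\R^n$, and put
\begin{equation}\label{G}
  G_L(c)=\int_0^L|A\exp(-tB(c))e_j|^2dt,\quad 1\le L\le\infty.
\end{equation}

\subsection{Linearization of weak solutions}

In this subsection, $1\le L<\infty$, and $u$ is a weak solution of finite dissipation on $[0,L]$ to \eqref{eq} with coefficients $\sigma_i'\in[0,\sigma_i]$ in place of $\sigma_i$. We compare $u$ with a constant state $c\in[0,\infty)^n$, $|c|\le2|c^*|$. All constants are uniform in $u$, $c$, and $\sigma'$, and dependence on $L$ is indicated.

Let $\kappa=\min\{\beta,2\alpha\}$ and $\omega(x)=\jap{x}^{-d-\kappa}$. For $\psi\in C_b^\infty(\R^d)$, set
\begin{equation}\label{star}
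  \|\psi\|_*=\sup_{x\in\R^d}\frac{|\psi(x)|+\jap{x}|\na\psi(x)|}{\omega(x)}.
\end{equation}
With $w=Au$, we define
\begin{align*}
  & N(t)=\sup_{\|\psi\|_*\le1}\bigg|\int\psi\,(u(t)-c)\bigg|,\qquad
  \Gamma(x,t)=\int\frac{|w(x,t)-w(y,t)|^2}{|x-y|^{d+\gamma}}dy,\\
  & E(t)=\int\Gamma(x,t)\omega(x)dx,\qquad I=\int_0^LE(t)dt,\qquad\varrho=N(0)+I^{1/2}.
\end{align*}
The function $N$ is bounded and lower semicontinuous. It measures $u-c$ in a weak norm, since $u$ need not be regular when $A$ is singular. Note that $\int\Gamma dx$ is a fixed positive multiple of $D[u]$.

\begin{lemma}[Weak stability]\label{lem.stab}
There is $\varrho_L\in(0,1]$ such that $\varrho\le\varrho_L$ implies $N\le C_L\varrho$ on $[0,L]$. In this case, if $\phi(s)$ ranges in a bounded subset $\mathcal B$ of the Schwartz space, then for all $0<r\le1$,
\begin{equation}\label{rem}
  \int_0^L\bigg|\int(u_i-c_i)\na^\beta w_i\,\phi\,dx\bigg|ds
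  \le C_{L,\mathcal B}\big(r^{(1-\beta)/2}\varrho+C_r\varrho^2\big).
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: Pointwise bounds.} We fix a time at which $D[u]<\infty$ and use the representation (see, e.g., \cite{Sil20})
$$
  \na^\beta w_i(x)=\int\K(y-x)(w_i(y)-w_i(x))dy,\quad\K(h)=C_{d,\beta}\frac{h}{|h|^{d+\beta+1}}.
$$
Both sides are continuous from $H^{\gamma/2}$ to $L^2$, so it holds for a.e.\ $x$. For $r>0$, put
$$
  \K_r=(1-\chi(\cdot/r))\K,\qquad F_r(x)=\int\K_r(y-x)(w(y)-Ac)_i\,dy.
$$
The kernel $\K_r$ is odd and integrable. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{near}
  |\na^\beta w_i(x)-F_r(x)|\le C\int_{\{|y-x|<2r\}}\frac{|w(y)-w(x)|}{|y-x|^{d+\beta}}dy
  \le Cr^{(1-\beta)/2}\Gamma(x)^{1/2}.
\end{equation}
Now take $r=\jap{x}$. On the support of $\K_r(\cdot-x)$, we have $|y-x|\ge r$ and $\jap{y}\le2|y-x|$. Thus $\|\K_r(\cdot-x)\|_*\le Cr^{\kappa-\beta}\le C$ and $|F_r(x)|\le CN$. The probability density $\chi_r$ proportional to $\chi(\cdot/r)$ satisfies
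$$
  \|\chi_r\|_*\le Cr^\kappa\le Cr^{\gamma/2},\qquad
  \bigg|w(x)-\int\chi_rw\,dy\bigg|\le Cr^{\gamma/2}\Gamma(x)^{1/2}.
$$
With $Q=N+\Gamma^{1/2}$, it follows that $|w-Ac|\le C\jap{x}^{\gamma/2}Q$. Together with \eqref{cone} and \eqref{near}, this gives
\begin{equation}\label{pw}
  |u|\le C\jap{x}^{(1+\beta)/2}(1+Q),\quad|\na^\beta w|\le C\jap{x}^{(1-\beta)/2}Q,\quad
  |J|\le C\jap{x}(Q+Q^2).
\end{equation}

{\em Step 2: Bound for $N$.} Let $\|\psi\|_*\le1$ and $\psi_s=\exp(-(t-s)\sigma_i'\Lambda^{2\alpha})\psi$. Then $\int\psi_s=\int\psi$, and $\|\psi_s\|_*\le C_L$ by Lemma \ref{lem.heat}. Using $\psi_s$ as a test function, we find that
$$
  \int\psi\,(u_i(t)-c_i)=\int\psi_0\,(u_i(0)-c_i)-\int_0^t\int J_i\cdot\na\psi_s\,dxds.
$$
By \eqref{pw}, $|J_i\cdot\na\psi_s|\le C_L(Q+Q^2)\omega$. Since $\omega$ is integrable, we obtain for $\varrho\le1$
$$
  N(t)\le C_LN(0)+C_L\int_0^t\big(N+N^2+E^{1/2}+E\big)ds\le C_L\varrho+C_L\int_0^t(N+N^2)ds.
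$$
As long as the last expression is at most one, Gronwall's lemma bounds it by $C_Le^{2C_LL}\varrho$. For small $\varrho$, this bound therefore holds on all of $[0,L]$.

{\em Step 3: Quadratic term.} Fix $r\in(0,1]$. By \eqref{near} and \eqref{pw},
$$
  \int|u_i-c_i|\,|\na^\beta w_i-F_r|\,|\phi|dx\le C_{\mathcal B}\,r^{(1-\beta)/2}\big((1+N)E^{1/2}+E\big).
$$
The inequality $\jap{y}\le2\jap{x}\jap{y-x}$ shows that $\|\K_r(\cdot-x)\|_*+\|\na\K_r(\cdot-x)\|_*\le C_r\jap{x}^{d+2}$. Hence the function $F_r\in C_b^\infty$ satisfies $|F_r|+|\na F_r|\le C_r\jap{x}^{d+2}N$. It follows that $\|F_r\phi\|_*\le C_{\mathcal B}C_rN$ and
$$
  \bigg|\int(u_i-c_i)F_r\phi\,dx\bigg|\le C_{\mathcal B}C_rN^2.
$$
Integration in time and Step 2 give \eqref{rem}.
\end{proof}

\begin{lemma}[Dissipation caused by one oscillation]\label{lem.osc}
There is $C_0>0$, independent of $L$, and there is $\delta_L\in(0,1]$ with the following property. Suppose that $|\delta|\le\delta_L$, $\theta\in\R$, and
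\begin{equation}\label{close}
  \int|u(0)-c-\delta\cos(x_1+\theta)e_j|\,\omega\,dx\le\delta^2.
\end{equation}
Then $I\ge C_0\delta^2(G-1)$, where $G=\int_0^L|A\exp(-tB')e_j|^2dt$ and $B'=\diag(\sigma')+\diag(c)A$.
\end{lemma}

\begin{proof}
We will take $C_0\le1$, so we may assume that $I<\delta^2G$. Since $G\le C_L$ and $N(0)\le C|\delta|$, we then have $\varrho\le C_L|\delta|$, and Lemma \ref{lem.stab} applies if $\delta_L$ is small.

Let $\xi_0=(1,0,\ldots,0)$, and fix a complex-valued $\psi$ with $\widehat\psi\in C_c^\infty(B_{1/2}(\xi_0))$ and $\widehat\psi(\xi_0)=2$. Define the matrix-valued function $\Psi(t)$ by
$$
  \widehat\Psi(\xi,t)=\exp\big(-t(|\xi|^{2\alpha}\diag(\sigma')+|\xi|^\gamma\diag(c)A)\big)\widehat\psi(\xi).
$$
For $t\le L$, its entries lie in a bounded subset of the Schwartz space that depends only on $L$. We test the $i$th equation with $\Psi_{li}(t-s)$, write $J_i=c_i\na^\beta w_i+(u_i-c_i)\na^\beta w_i$, and sum over $i$. The linear terms cancel, leaving
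$$
  \int\psi\,u_l(t)=\sum_{i=1}^n\int\Psi_{li}(t)u_i(0)
  -\sum_{i=1}^n\int_0^t\int(u_i-c_i)\na^\beta w_i\cdot\na\Psi_{li}(t-s)dxds.
$$
We have $\int\Psi(t)dx=0$ and $\int\Psi(t)\cos(x_1+\theta)dx=e^{-\mathrm i\theta}\exp(-tB')$. By \eqref{close} and \eqref{rem},
$$
  \bigg|\int\psi\,w(t)-\delta e^{-\mathrm i\theta}A\exp(-tB')e_j\bigg|
  \le C_L\big(r^{(1-\beta)/2}|\delta|+C_r\delta^2\big),\quad 0\le t\le L.
$$
Choosing first $r$ and then $\delta_L$ small, we make the right-hand side at most $|\delta|/(2\sqrt L)$.

Since $\int\psi=0$, we have for $x\in B_1$
$$
  \bigg|\int\psi\,w(t)\bigg|=\bigg|\int\psi(y)(w(y,t)-w(x,t))dy\bigg|\le C\Gamma(x,t)^{1/2}.
$$
Averaging the square over $B_1$ yields $|\int\psi w(t)|^2\le CE(t)$, with $C$ independent of $L$. Taking $L^2(0,L)$ norms, we conclude that $|\delta|G^{1/2}\le CI^{1/2}+|\delta|/2$. The claim follows by squaring.
\end{proof}

\subsection{Minimal dissipation}

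For nonnegative $u^0\in C_c(\R^d;\R^n)$, let
$$
  \E_T(u^0)=\inf\bigg\{\int_0^TD[u]dt:\ u\mbox{ is a weak solution on }[0,T]\mbox{ with datum }u^0\bigg\},
$$
where $\inf\emptyset=\infty$. By Lemma \ref{lem.comp} with $\eps_k=0$ and Fatou's lemma, $\E_T$ is sequentially lower semicontinuous under narrow convergence. For oscillating data, there is a quantitative gain.

\begin{lemma}\label{lem.gain}
There is $C_1>0$ such that the following holds for all $T>0$ and $1\le L<\infty$. Let $u^0\in C_c(\R^d;\R^n)$ and $\zeta\in C_c(\R^d)$ satisfy $u^0\ge0$, $|u^0|\le2|c^*|$, and $|\zeta|\le\min\{\delta_L,u_j^0\}$. Then
$$
  \liminf_{k\to\infty}\E_T\big(u^0+\zeta\cos(kx_1)e_j\big)
  \ge\E_T(u^0)+C_1\int\zeta^2\big(G_L(u^0(x))-1\big)dx.
$$
\end{lemma}

\begin{proof}
We may assume that the left-hand side is finite. Along a subsequence, it is the limit of $\int_0^TD[u^k]dt$ for suitable weak solutions $u^k$ with the perturbed data. These data converge narrowly to $u^0$. By Lemma \ref{lem.comp}, we may assume that $u^k$ converges to a weak solution $u$ with datum $u^0$. With $t_k=Lk^{-\gamma}\to0$, Fatou's lemma gives
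\begin{equation}\label{late}
  \liminf_{k\to\infty}\int_{t_k}^TD[u^k]dt\ge\int_0^TD[u]dt\ge\E_T(u^0).
\end{equation}

To treat $(0,t_k)$, we fix $y\in\R^d$ and rescale:
$$
  U^{k,y}(x,t)=u^k(y+x/k,\,k^{-\gamma}t).
$$
For large $k$, this is a weak solution of finite dissipation on $[0,L]$ with coefficients $\sigma_i'=k^{2\alpha-\gamma}\sigma_i$. Because $2\alpha\le\gamma$ or $\sigma=0$, we have $\sigma_i'\le\sigma_i$ and $\diag(\sigma')\to\Sigma$. Let $I_k(y)$ be the quantity $I$ for $U^{k,y}$, and let $\Gamma_k$ be the function $\Gamma$ for $u^k$. A change of variables and Fubini's theorem give
\begin{equation}\label{fub}
  I_k(y)=\int_0^{t_k}\int\Gamma_k(y+x/k,t)\omega(x)dxdt,\qquad
  \int I_k(y)dy=C\int_0^{t_k}D[u^k]dt,
\end{equation}
where $C>0$ depends only on $d$, $\alpha$, and $\beta$.

Put $c=u^0(y)$, $\delta=\zeta(y)$, and $\theta=ky_1$. By continuity of $u^0$ and $\zeta$ and dominated convergence, the left-hand side of \eqref{close} for $U^{k,y}$ tends to zero. If $\zeta(y)\ne0$, Lemma \ref{lem.osc} therefore applies for all large $k$. As $B'\to B(c)$,
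$$
  \liminf_{k\to\infty}I_k(y)\ge C_0\zeta(y)^2\big(G_L(u^0(y))-1\big).
$$
This is trivial if $\zeta(y)=0$. We integrate in $y$, use Fatou's lemma and \eqref{fub}, and add \eqref{late}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.non}(i)}

Let $X$ be the set of continuous functions $f$ on $\R^d$ that vanish outside $B_1$ and satisfy $|f|\le c_j^*$. It is complete in the supremum metric. For $f\in X$, the datum
$$
  u_f^0=\chi c^*+fe_j
$$
is continuous, nonnegative, compactly supported, and bounded by $2|c^*|$. We write $\E_T(f)=\E_T(u_f^0)$. The set $\{f\in X:\E_T(f)>K\}$ is open by lower semicontinuity. We claim that it is dense for all $T,K>0$.

Suppose not. Functions with compact support in $B_1$ are dense in $X$, so $\E_T\le K$ in a neighborhood of such a function $f_0$. Choose a nonzero $\varphi\in C_c(B_1\setminus\operatorname{supp}f_0)$ with $0\le\varphi\le c_j^*$, so small that
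$$
  \E_T(f_0+g)\le K\quad\mbox{for all }g\in Y:=\{g\in C(\R^d):|g|\le\varphi\}.
$$
For $1\le L<\infty$, let $h_L$ be the even $C^2$ function on $[-c_j^*,c_j^*]$ with $h_L(0)=0$ and
$$
  h_L''(s)=\min\{G_L(c^*+se_j),G_L(c^*-se_j)\}-3.
$$
By Lemma \ref{lem.spec}, $h_L''(s)$ increases, as $L\to\infty$, to a limit that is at least $(C|s|)^{-1}-4$. Monotone convergence shows that $h_L(s)\nearrow\infty$ for every $s\neq0$, and hence
\begin{equation}\label{blow}
  \int h_L(\varphi)dx\to\infty\quad\mbox{as }L\to\infty.
\end{equation}

Fix $L$ and consider the bounded functional
$$
  \mathcal F(g)=\E_T(f_0+g)-4C_1\int h_L(g)dx,\quad g\in Y.
$$
Choose $\delta\in(0,1]$ such that $\delta c_j^*\le\delta_L$ and $|h_L''(s)-h_L''(s')|\le1$ whenever $|s-s'|\le\delta c_j^*$. Given $g\in Y$, put
$$
  \zeta=\delta(\varphi-|g|),\qquad g_k=g+\zeta\cos(kx_1)\in Y.
$$
Taylor's formula and the Riemann--Lebesgue lemma give
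$$
  \limsup_{k\to\infty}\int h_L(g_k)dx\le\int h_L(g)dx+\frac14\int\zeta^2\big(h_L''(g)+1\big)dx.
$$
Where $\zeta\neq0$, we have $u^0_{f_0+g}=c^*+ge_j$. Thus Lemma \ref{lem.gain} gives
$$
  \liminf_{k\to\infty}\E_T(f_0+g_k)\ge\E_T(f_0+g)+C_1\int\zeta^2\big(h_L''(g)+2\big)dx.
$$
Combining the two inequalities, we arrive at
$$
  \sup_Y\mathcal F\ge\mathcal F(g)+C_1\delta^2\big\|\varphi-|g|\big\|_2^2\quad\mbox{for all }g\in Y.
$$
Along a maximizing sequence, $|g|$ therefore converges to $\varphi$ in $L^2(B_1)$. Since $h_L$ is even and Lipschitz continuous, $\int h_L(g)dx$ converges to $\int h_L(\varphi)dx$. We conclude that
$$
  0\le\mathcal F(0)\le\sup_Y\mathcal F\le K-4C_1\int h_L(\varphi)dx.
$$
As $K$, $C_1$, and $\varphi$ do not depend on $L$, this contradicts \eqref{blow} and proves the claim.

By Baire's theorem, $\bigcap_{K\in\mathbb N}\{f\in X:\E_{1/K}(f)>K\}$ is dense in $X$. Let $f$ belong to this set. A weak solution of finite dissipation on some $[0,T]$ with datum $u_f^0$ would give $\E_{1/K}(f)\le K$ for all large $K$. Hence no such solution exists. \qed

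\subsection{Proof of Corollary \ref{coro}}

In cases (a) and (c), the matrix $A'=\Pi^{1/2}A\Pi^{-1/2}$ is normal. Let $\mu_l$ be its eigenvalues, and let $y_l$ be the coordinates of $\Pi^{1/2}z$ in an orthonormal eigenbasis of $\mathbb C^n$. Then
$$
  \sum_{i=1}^n\pi_iz_i(Az)_i=\sum_{l=1}^n(\operatorname{Re}\mu_l)|y_l|^2,\qquad
  |\Pi^{1/2}Az|^2=\sum_{l=1}^n|\mu_l|^2|y_l|^2.
$$
If every nonzero $\mu_l$ has a positive real part, then (H2) holds and Theorem \ref{thm.ex} applies. The converse in (c) is Theorem \ref{thm.non}(i) with $c^*=(1,\ldots,1)$. In (a), $A'$ is symmetric and the eigenvalues are real. If one of them is negative, then $B(R,\ldots,R)=R(A+\Sigma/R)$ has an eigenvalue with negative real part for large $R$, and Theorem \ref{thm.non}(i) applies again.

In (b), if $a_{12}a_{21}>0$, then \eqref{db} holds with $(\pi_1,\pi_2)=(a_{21},a_{12})$, and the claim follows from (a) because the trace of $A$ is positive. If $a_{21}=0$, then (H2) holds for $\pi_1=1$ and large $\pi_2$. The case $a_{12}=0$ is symmetric. \qed

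%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}
\section{Auxiliary lemmas}

\begin{lemma}[Weighted bound for the fractional heat flow]\label{lem.heat}
The norm \eqref{star} satisfies $\|\exp(-t\Lambda^{2\alpha})\psi\|_*\le C(1+t)\|\psi\|_*$ for $t\ge0$.
\end{lemma}

\begin{proof}
The kernel of the semigroup is $p_t(x)=t^{-d/2\alpha}p_1(t^{-1/2\alpha}x)$. In every dimension, $0\le p_1\le C\jap{x}^{-d-2\alpha}$ \cite{BG60}. The formula for radial Fourier transforms gives $\na p_1(x)=-2\pi x\,\bar p(|x|)$, where $\bar p$ is the radial profile of the kernel in dimension $d+2$. Hence $|\na p_1|\le C\jap{x}^{-d-2\alpha-1}$.

Let $q$ be $p_t$ or $\pa_k(x_lp_t)$. By scaling, $\|q\|_1\le C$ and $|q(y)|\le Ct|y|^{-d-2\alpha}$. We claim that $|q|*\omega\le C(1+t)\omega$. This is clear for $|x|\le2$. For $|x|>2$, it follows by splitting the convolution at $|y|=|x|/2$ and using $\omega\in L^1$ and $\kappa\le2\alpha$. The lemma now follows from $\pa_k(p_t*\psi)=p_t*\pa_k\psi$ and
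\[
  x_l\pa_k(p_t*\psi)=p_t*(x_l\pa_k\psi)+\pa_k(x_lp_t)*\psi.\qedhere
\]
\end{proof}

\begin{lemma}[Linearized dissipation]\label{lem.spec}
In the setting of Section \ref{sec.non}, there is $C>0$ such that the function \eqref{G} satisfies
$$
  1+G_\infty(c^*+se_j)\ge\frac{1}{C|s|}\quad\mbox{for }0<|s|\le c_j^*.
$$
\end{lemma}

\begin{proof}
Let $v(t)=\exp(-tB(c^*+se_j))e_j$ and $y=Av$. Denote the norm of $L^2(0,\infty)$ by $\|\cdot\|$. We may assume that $\|y\|^2=G_\infty(c^*+se_j)$ is finite. We have
$$
  v'=-\Sigma v-\diag(c^*+se_j)y.
$$
Variation of constants in the components with $\Sigma_{ii}>0$ gives $\|\Sigma v\|\le C(1+\|y\|)$. The scalar function $z=\ell v$ satisfies
$$
  z(0)=1,\qquad\mu z=\ell\Sigma v+\ell\diag(c^*)y,\qquad z'=-\mu z-sy_j.
$$
Since $\mu\ne0$, the second identity gives $\|z\|\le C(1+\|y\|)$. In particular, $z(t_l)\to0$ along some sequence $t_l\to\infty$. Since $\operatorname{Re}\mu\le0$, the third identity gives $(|z|^2)'\ge-2|s||z||y|$. Integrating over $(0,t_l)$ and letting $l\to\infty$, we obtain
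\[
  1\le2|s|\,\|z\|\,\|y\|\le C|s|(1+\|y\|^2).\qedhere
\]
\end{proof}
\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
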